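# End states of singularity-free gravitational collapse: From Cauchy horizons to everlasting horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geodesically complete spherical black holes have been sorted into four classes, with static regular geometries serving as models of their late stages. We ask which stationary geometries a complete collapse can actually approach, using neither field equations nor energy conditions. Without assuming any symmetry, we prove null incompleteness whenever the boundary of the core settles, at any rate, to a non-degenerate inner horizon or to a doubly degenerate event horizon. The same holds for a degenerate horizon of any order that is approached faster than $v^{-2}$ in advanced time. In spherical symmetry we obtain an exact classification. A static regular geometry is the limit of a complete, globally hyperbolic collapse with an event horizon if and only if it has no non-degenerate inner horizon and has a horizon of order at least three. For an inner-extremal black hole of order $d$, the fastest power-law approach compatible with completeness is exactly $v^{-d/(d-1)}$.

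## 1 Singularity regularization and late-time limits

We shall work at the kinematical level throughout. No gravitational dynamics is specified, so the restrictions found below apply to any theory that describes collapse by a smooth Lorentzian metric.

### 1.1 Earlier work: four classes of complete black holes

Carballo-Rubio, Di Filippo, Liberati and Visser [1, 2] examined how a globally hyperbolic spherical collapse can avoid the focusing point of Penrose's theorem [3]. They found four possibilities: evanescent horizons, hidden wormholes, everlasting horizons and asymptotic hidden wormholes. An everlasting horizon keeps outgoing light trapped for an infinite affine time. Ref. [1] proposes to obtain all four classes by making the parameters of a static family time dependent, and notes that little is known rigorously about the resulting geometries.

The closest subsequent and related results are the following.

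- In a static spherical regular black hole, the inner horizon is a Cauchy horizon reached at finite affine parameter [2, 4]. Slowly evolving non-degenerate inner horizons produce an exponential blueshift [5].
- Inner-extremal geometries [6, 7] remove the exponential growth. Their static versions still have Cauchy horizons, while transient versions do not [8]. Their asymptotic formation is modelled in [9].
- Cauchy horizons of dynamical extremal black holes have been constructed in spherical symmetry for a specific matter model [10]. Non-degenerate horizons of asymptotically stationary spacetimes are studied without symmetry in [11].

To our knowledge, these works do not determine when a collapse that only *tends* to a stationary black hole can be complete.

### 1.2 Beyond the four classes: which end states can be reached?

We prove three results.

1. Obstructions to completeness that need no symmetry, including one for arbitrary degeneracy (Theorem 1).
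2. A necessary and sufficient condition for a static spherical geometry to be the end state of a complete collapse (Theorem 2).
3. The sharp rate of approach to an inner-extremal black hole (Theorem 3).

The last two results construct everlasting horizons and prove that all their geodesics are complete. The longer proofs are in the appendices.

## 2 Stationary end states without symmetry

### 2.1 Geometric setting

Let $Y$ be a closed connected manifold. It is usually a sphere, but a point is allowed. On the collar $\mathscr C=\{v\ge1,\ |x|\le a,\ y\in Y\}$ consider

$$ds^2=-F\,dv^2+2\,dv\,dx-2b_A\,dy^Adv+\gamma_{AB}\,dy^Ady^B, \tag{1}$$

with smooth coefficients depending on all coordinates. This is the general line element adapted to ingoing light fronts $v=\text{const}$ with affine parameter $x$. The vector $-\partial_x$ is future directed. We assume:

- **Settling.** $(F,b,\gamma)$ converges uniformly as $v\to\infty$, with two $x$-derivatives, to a smooth stationary limit $(F_\infty,b_\infty,\gamma_\infty)$ with $\gamma_\infty>0$. The first $v$-derivatives are bounded.
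- **Horizon.** $F_\infty$ and $b_\infty$ vanish at $x=0$. Thus the limit has a Killing horizon, written in Gaussian null coordinates.
- **Core.** $F_\infty>0$ for $-a\le x<0$.

The surface gravity is $\kappa(y)=\frac12\partial_xF_\infty(0,y)\le0$.

We say that the collapse has a *tail $v^{-p}$* if $\partial_v$ and $\partial_v\partial_x$ of each coefficient are $O(v^{-p-1})$. The deviations from the limit, and their $x$-derivatives, are then $O(v^{-p})$.

We say that the horizon *confines light* if, for some $v_0$, no causal curve in $\mathscr C$ runs from $\{v\ge v_0,\ x=-a\}$ to $\{x=a\}$. This holds whenever the late core is inside a black hole and $x=a$ is outside it.

**Theorem 1.** *The collar contains a null geodesic that reaches $v=\infty$ at finite affine parameter in each of the following cases:*

1. *$\kappa<0$ everywhere on $Y$;*
2. *$\kappa\equiv0$, $\partial_x^2F_\infty(0,y)>0$ everywhere on $Y$, and the horizon confines light;*
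3. *$\kappa\equiv0$, and the collapse has a tail $v^{-p}$ with $p>2$.*

Here $a$ is taken small enough that, for $0<x\le a$, we have $F_\infty+|b_\infty|^2<0$ in case 1 and $F_\infty>0$ in case 2.

Suppose the collar lies in a globally hyperbolic spacetime, and the fronts are emitted by a family of eternal exterior observers labelled by $Y$. A Cauchy time function diverges along these observers, uniformly by monotonicity and compactness. It also increases along the fronts, so it diverges as $v\to\infty$ in $\mathscr C$. The geodesic of Theorem 1 therefore has no endpoint. **Either null completeness or global hyperbolicity must fail.**

### 2.2 The outermost light ray

Primes denote $d/dv$, and $c,C$ denote positive constants. Write $q=y'$, take norms with $\gamma$, and set

$$L=\tfrac12F+b(q)-\tfrac12|q|^2,\qquad H=\tfrac12F+\tfrac12|q|^2 .$$

A curve parametrized by $v$ is causal when $x'\le L$, and null when equality holds.

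For a null geodesic with affine parameter $\lambda$, put $\sigma=d\lambda/dv$. Its momenta are $p_x=1/\sigma$ and $p_v=-H/\sigma$, and the geodesic equation reads $p_\mu'=-\partial_\mu L/\sigma$. Hence

$$x'=L,\qquad \sigma'=L_x\,\sigma,\qquad H'=L_xH+L_v, \tag{2}$$

where subscripts denote partial derivatives at fixed $q$. We must find a geodesic with $\int^\infty\sigma\,dv<\infty$.

Let $S=\{v=v_0,\ x=-a\}$, with $v_0$ large. Futures are taken in a globally hyperbolic extension of the collar, constructed in Appendix 1.

**Lemma 1.** *In each case of Theorem 1 there is a function $X(v,y)$, tending uniformly to zero, with the following properties.*

- *A point with $v>v_0$ lies in $J^+(S)$ exactly when $x\le X$, and in $I^+(S)$ exactly when $x<X$.*
- *A null geodesic $\Gamma$ from $S$ stays in $\mathscr C$ and on $x=X$ for all $v>v_0$. Along it $q\to0$ and $H\to0$.*
- *In case 3, $X<0$.*

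In particular, a null curve that starts in $J^+(S)$ can never overtake $X$.

### 2.3 Non-degenerate inner horizons

In case 1, Lemma 1 gives $L_x\le\max_Y\kappa+o(1)$ along $\Gamma$. By (2), $\sigma$ decays exponentially, which proves this case. This is the familiar blueshift. It needs no adiabatic condition on the position of the horizon.

### 2.4 Extremal horizons

In case 2, keep $X$ as the front of $S$, but let $\Gamma=(x(v),y(v))$ be the ray that Lemma 1 provides for the later surface $\{v=v_0+1,\ x=-a\}$. The lines $x=-a$, $y=\text{const}$ are timelike. Thus $\Gamma\subset I^+(S)$, and $x(v)<X(v,y(v))$.

At a late time $v_1$, start a null curve $\tilde x(v)$ on the front $X$, and let it follow the same angular path $y(v)$ as $\Gamma$. The gap $\xi=\tilde x-x$ stays positive, and $\tilde x\le X$.

Since $x$, $X$ and $q$ tend to zero, we have $L_{xx}\ge2c>0$ between the two curves. Therefore $\xi'\ge L_x\xi+c\,\xi^2$. Combining this with (2) gives the Riccati comparison

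$$\left(\frac{\sigma}{\xi}\right)'\le-c\,\sigma,\qquad\text{so that}\qquad\int_{v_1}^\infty\sigma\,dv\le\frac{\sigma(v_1)}{c\,\xi(v_1)}<\infty .$$

This proves case 2, at any rate of convergence.

### 2.5 Horizons of arbitrary degeneracy

If the core is exactly static, time reversal turns an ingoing geodesic into the required incomplete one. In case 3 no such isometry is available. Moreover, the order of vanishing of $F_\infty$ may vary over $Y$ or be infinite.

The proof, in Appendix 2, rests on a Harnack-type estimate. Whenever $\Gamma$ has a given value of $H$, the front must advance by at least $c\sqrt H$ at one fixed angular position, within a time of order $1/\sqrt H$. The total advance available is finite, and this bounds the affine length of $\Gamma$.

### 2.6 Comment on rotating geometries

Case 1 includes rotating inner horizons, with $\partial_v$ the horizon generator. The core assumption is then automatic for small $a$.

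Near a degenerate rotating horizon, the generator may be spacelike in some directions. For an axisymmetric collapse this causes no difficulty. A component of the axis is a totally geodesic timelike surface, and Theorem 1 applies to it with $Y$ a point. This covers axisymmetric collapse to the rotating inner-extremal geometries of [7].

## 3 Dynamical geometries in spherical symmetry

Consider a static geometry

$$ds^2=-F_\infty(r)\,dv^2+2\,dv\,dr+\rho_\infty^2(r)\,d\Omega^2,\qquad r\ge0 .$$

We require it to be smooth at the centre, with $F_\infty(0)>0$, and asymptotically flat with two derivatives in Cartesian coordinates. We assume that $F_\infty$ has finitely many zeros, each of finite order.

A *collapse towards it* is a metric of the same form on $\mathbb R\times\mathbb R^3$, with functions $F(v,r)$ and $\rho(v,r)$. We require $F\to F_\infty$ uniformly, and the settling assumption on compact subsets of $r>0$. The collapse has an *event horizon* if some outgoing radial ray remains at bounded $r$.

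### 3.1 Classification of the end states

**Theorem 2.**

1. *A future null complete collapse towards the static geometry exists if and only if $F_\infty$ has no zero with $\partial_rF_\infty<0$.*
2. *Such a collapse can have an event horizon if and only if, in addition, $F_\infty$ has a zero of order at least three.*

*When it exists, the collapse can be chosen smooth and globally hyperbolic with Cauchy surfaces $\mathbb R^3$, static and horizonless in the far past, with bounded polynomial curvature invariants, and complete for timelike, null and spacelike geodesics.*

**Necessity.** A zero with $\partial_rF_\infty<0$ is excluded by case 1 of Theorem 1.

Suppose also that no zero has order three or more. Then $F_\infty$ cannot change sign, so all its zeros are double.

A bounded outgoing ray obeys $r'=\frac12F_\infty+o(1)$. Each radius with $F_\infty\ne0$ is eventually crossed in only one direction, so the ray converges to a zero of $F_\infty$. Causal curves obey $r'\le F/2$ and cannot overtake the ray. That zero therefore confines light, and case 2 of Theorem 1 gives incompleteness.

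**Construction.** Choose $r_a>0$ and $r_b$ with all zeros $r_j$ in $(r_a,r_b)$. Let $W(r)$ be smooth and supported in this interval, with

$$W=\begin{cases}0&\text{near simple zeros},\\ \operatorname{sign}\partial_r^2F_\infty(r_j)&\text{near double zeros},\\ -\tfrac32(r-r_j)&\text{near zeros of order}\ \ge3 .\end{cases}$$

Take $\rho=\rho_\infty$ and

$$F(v,r)=F_\infty(r)+\frac{W(r)}{v}\qquad(v\ge1). \tag{3}$$

For $v\le0$ let $F$ be positive and independent of $v$. Interpolate smoothly for $0\le v\le1$, keeping $F=F_\infty$ outside $(r_a,r_b)$ at all times.

At a zero of order at least three, $r=r_j$ is an outgoing ray for all $v\ge1$, so there is an event horizon. Appendix 3 proves the remaining assertions.

### 3.2 Everlasting horizons

Apply (3) to an inner-extremal black hole with $\rho=r$. The inner horizon stays at $r_-$ and has surface gravity

$$\kappa_-(v)=-\frac{3}{4v}.$$

Along outgoing rays just outside it, (2) gives $r-r_-=O(v^{-3/4})$ and $\sigma\asymp v^{-3/4}$. These rays stay trapped for an infinite affine time, which is the everlasting behaviour of [1, 2].

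The violation of null convergence required by Penrose's theorem fades away. For the affine tangent $l$ of these rays,

$$R_{ab}\,l^al^b=-\frac{\partial_vF}{r\sigma^2}=O(v^{-5/4}).$$

The approach to the limit can be made faster than in (3), but only up to a definite threshold.

**Theorem 3.** *Let $F_\infty$ have exactly two zeros: a simple outer one and an inner one of odd order $d\ge3$. A future null complete collapse towards it, with a tail $v^{-p}$ near the inner horizon, exists if and only if*

$$p\le\frac d{d-1}.$$

*At the threshold, the collapse can have an event horizon and all the additional properties listed in Theorem 2.*

The proof is in Appendix 4. For the cubic inner horizon of [6], the threshold is $v^{-3/2}$.

### 3.3 Comment on the Hayward family

The simply connected models of [1] use the Hayward profile [12],

$$F=1-\frac{2M(v)\,r^2}{r^3+2M(v)\,\ell_1^2(v)} .$$

Suppose $M$ and $\ell_1$ have bounded derivatives and positive limits. The limiting profile has two simple zeros, one double zero, or none.

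The necessity argument above does not use smoothness at the centre. Hence no such model is both null complete and endowed with an event horizon. When its parameters settle down, this family does not realize the everlasting class.

## 4 Discussion and wrap-up

The three theorems give the following picture of a collapse that settles down.

| Limiting horizon | Null completeness, with light confined |
|---|---|
| Non-degenerate inner horizon | Impossible at any rate, with no symmetry assumed |
| Double zero bounding the core | Impossible at any rate, with no symmetry assumed |
| Degenerate, tail faster than $v^{-2}$ | Impossible, with no symmetry assumed |
| Spherical inner horizon of odd order $d\ge3$ | Possible exactly for tails $v^{-p}$ with $p\le d/(d-1)$ |

Inner extremality is therefore necessary for a complete collapse to a static spherical geometry with a trapped region, but it is not sufficient. A collapse that becomes stationary at a finite time, or relaxes with a fast tail, is still incomplete or has a Cauchy horizon.

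Several questions remain open.

- The exact classification is spherical, and we do not claim that the exponent 2 in Theorem 1 is optimal.
- We have not treated horizons whose surface gravity vanishes on only part of $Y$, nor non-axisymmetric collapse to degenerate horizons with an adjacent ergoregion.
- Interiors that never settle down are outside our assumptions.
- Whether some dynamics produces the slow tails of Section 3 cannot be decided kinematically.

## Appendix 1: The outermost front

We prove Lemma 1. We use two standard facts [13] about a compact spacelike surface $S$ in a globally hyperbolic spacetime. The set $J^+(S)$ is closed. Each point of $J^+(S)\setminus I^+(S)$ outside $S$ is reached by a null geodesic normal to $S$ that avoids $I^+(S)$.

**Extension.** Extend the coefficients of (1) smoothly to $\mathbb R^2\times Y$, keeping them bounded and $\gamma$ uniformly positive. Along future causal curves,

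$$\dot v\ge0,\qquad \dot x\le C\dot v,\qquad |\dot y|^2\le C\dot v\,(\dot v+|\dot x|).$$

For small $\epsilon$, the growth of $t=v-\epsilon x$ therefore controls the length of these curves in a complete product metric. So $t$ is a Cauchy time function.

**Confinement.** Every causal curve in the collar obeys

$$x'\le\max_qL=\tfrac12(F+|b|^2).$$

In case 1, this is bounded above by a negative constant at late times on each interval $\delta\le x\le a$.

In case 3, it is at most $C(x^2+v^{-p})$. For small $\eta$ and large $v_0$, this is less than $\eta/v^2$ on the surface $x=-\eta/v$. That surface cannot be crossed outwards.

Thus the horizon confines light in all three cases. No causal curve from $S$ reaches $x=a$, since its final segment from $x=-a$ would lie in $\mathscr C$.

**The front.** For $v>v_0$, let $X(v,y)$ be the largest $x$ with $(v,x,y)\in J^+(S)$. The lines $x=-a$ are timelike, so $-a\le X<a$.

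Points with $x<X$ are reached by appending an ingoing null segment. The resulting causal curve is not a null geodesic, so these points lie in $I^+(S)$. Points with $x=X$ do not, because $I^+(S)$ is open.

At late times $F\ge c_\delta>0$ on $-a\le x\le-\delta$. Null curves at constant $y$ then show that $\liminf X\ge0$ uniformly.

The bounds above give $\limsup X\le0$ in case 1 and $X\le-\eta/v$ in case 3. In case 2, a late point with $X\ge\delta$ could send a null curve at constant $y$ to $x=a$, which is impossible. Hence $X\to0$ uniformly in all cases.

**The ray.** Take points of the front with $v\to\infty$. They are reached by outgoing null normals of $S$, which we normalize by $\dot v=1$ on $S$. A subsequence of their starting points converges.

The limiting inextendible geodesic $\Gamma$ avoids the open set $I^+(S)$, by continuous dependence on initial data. Thus it lies on $x=X$. Since $t\to\infty$ along it and $x$ is bounded, $v\to\infty$.

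Along $\Gamma$ we have $F,b\to0$ and $x'=F+b(q)-H$. Fix $\delta\in(0,1)$. At late times, $H\ge\delta/2$ implies $x'\le-\delta/4$. By (2), $|H'|$ is bounded while $\delta/2\le H\le\delta$.

Each late time with $H\ge\delta$ would therefore be followed by a fixed decrease of $x$, contradicting $x\to0$. Since also $H\ge F/2$, we conclude that $H\to0$ and $q\to0$. ∎

## Appendix 2: Degenerate horizons

We prove case 3 of Theorem 1. All curves below stay in $-a\le x<0$, where $F\ge-Cv^{-p}$.

### Reduction to an integral of $H$

We need Glaeser's inequality [14] in the form

$$|\partial_xF_\infty|\le C\sqrt{F_\infty}\qquad(-a\le x<0). \tag{4}$$

To check it, write $0\le F_\infty(x+h)\le F_\infty+h\,\partial_xF_\infty+Ch^2$ and set $h=-\partial_xF_\infty/(2C)$. Degeneracy gives $\partial_xF_\infty=O(x)$. For large $C$ we thus have $|h|\le|x|$, so this choice is allowed when $x\ge-a/2$. For $x\le-a/2$, (4) is immediate.

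By (2) and (4), whenever $v^{-p}\le H\le1$,

$$|H'|\le C_1\left(H^{3/2}+v^{-p-1}\right),$$

with $C_1\ge1$ independent of $v_0$. Put $c_0=C_1^{-2}$.

For large $v_0$ we have $H(v_0)\ge F/2>c_0/v_0^2$. At a first contact with $c_0/v^2$ we would have

$$H'\ge-c_0v^{-3}-C_1v^{-p-1}>-2c_0v^{-3},$$

which is impossible. So $H>c_0/v^2$ along all of $\Gamma$.

It follows that $(\ln(H/\sigma))'=L_v/H=O(v^{1-p})$ is integrable. Thus $\sigma\asymp H$, and it suffices to prove $\int^\infty H\,dv<\infty$.

Set $R=H^{-1/2}$. Then $R\to\infty$, and $|R'|\le C_1$ at late times.

### Advance of the front

Fix $y_0\in Y$ and write $X_0(v)=X(v,y_0)$. Null curves at constant $y$ obey $x'\ge-Cv^{-p}$. Hence

$$Z(v)=X_0(v)+C\int_{v_0}^vu^{-p}\,du$$

is non-decreasing and bounded.

**Lemma 2.** *There are $N\ge1$ and $c_2>0$ such that, at every sufficiently late time $w$ with $R=R(w)\le w/(4N)$,*

$$Z(w+2NR)-Z(w-2NR)\ge c_2/R. \tag{5}$$

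*Proof.* All times involved lie in $[w/2,3w/2]$, and $w^{-p}=o(R^{-2})$.

*Step 1: retracing the ray at half speed.* Let $T=R/(2C_1)$. For $u\in[w-T,w]$ we have

$$\tfrac49R^{-2}\le H(u)\le4R^{-2}.$$

Start a null curve on $\Gamma$ at time $w-T$, and let it visit $y(u)$ at time $2u-(w-T)$. Its radial position $\tilde x$ obeys

$$\frac{d\tilde x}{du}=F+b(q)-\tfrac14|q|^2 ,$$

where $q$ is the angular velocity of $\Gamma$ at time $u$.

At equal arguments, the right side exceeds $L$ by $\frac12H+\frac14F$. Changing the time argument costs $O(w^{-p})$. Displacing $x$ by $\xi=\tilde x-x$ costs $O(|\xi|/R+\xi^2)$, by (4). Therefore

$$\frac{d\xi}{du}\ge\frac{2/9-o(1)}{R^2}-C\left(\frac{|\xi|}R+\xi^2\right).$$

This is at least $1/(6R^2)$ whenever $|\xi|\le c/R$, for a small constant $c$. Since $\xi$ starts at zero,

$$X(w+T,y(w))\ge X(w,y(w))+c_1/R, \tag{6}$$

with $c_1>0$ independent of $N$.

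*Step 2: a round trip to $y_0$.* Join $y_0$ to $y(w)$ by a path $\beta(s)$, $0\le s\le1$, whose speed is bounded independently of $w$. Let $\Phi$ be the time-one map of

$$dx/ds=b_\infty(x,\beta)(\dot\beta).$$

It fixes $x=0$. On a fixed neighbourhood of that point, $\Phi$ and $\Phi^{-1}$ are defined and have derivatives between $1/C$ and $C$.

A null curve that covers $\beta$ in a time $D=NR$ obeys

$$\frac{dx}{ds}=\frac D2F+b(\dot\beta)-\frac{|\dot\beta|^2}{2D}\ \ge\ b_\infty(\dot\beta)-\frac CD .$$

Here we used $F_\infty\ge0$ and $D^2w^{-p}=o(1)$. The constant $C$ is independent of $N$. The same estimate holds for the reversed path.

Start these curves on the front, where $x=o(1)$. Gronwall's inequality keeps them in the collar and gives

$$X(w,y(w))\ge\Phi\big(X_0(w-D)\big)-C/D,$$

$$X_0(w+T+D)\ge\Phi^{-1}\big(X(w+T,y(w))\big)-C/D .$$

Insert (6) between these two inequalities. The maps $\Phi$ and $\Phi^{-1}$ cancel, leaving

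$$X_0(w+T+D)-X_0(w-D)\ge\frac cR-\frac C{NR}.$$

Choose $N$ large. Since $T\le D$ and $Z$ is non-decreasing, (5) follows. ∎

### Summing the advances

Let $\mathscr W$ be the closed set of late times to which Lemma 2 applies. At other late times $H<16N^2/v^2$, which is integrable.

To each $w\in\mathscr W$ attach the open interval with centre $w$ and half-length $2NR(w)$. As in Vitali's covering argument, select $w_1,w_2,\dots$ successively. Each $w_j$ minimizes $R$ among the points whose intervals miss those already selected. Write $R_j=R(w_j)$.

By (5) and the boundedness of $Z$, we have $\sum_jR_j^{-1}<\infty$. So either the selection stops or $R_j\to\infty$.

In both cases, the interval of any $w\in\mathscr W$ meets a selected interval with $R_j\le R(w)$. Then $|w-w_j|\le4NR(w)$, so

$$H(w)\le\min\left\{R_j^{-2},\ 16N^2(w-w_j)^{-2}\right\}.$$

The right side has integral $16N/R_j$ over the real line. Hence

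$$\int_{\mathscr W}H\,dv\le16N\sum_jR_j^{-1}<\infty .\qquad∎$$

## Appendix 3: Completeness of the spherical geometries

### Global structure

Put $t=v-h(r)$. Choose $\partial_rh=1/F_\infty$ near the centre and near infinity, with $\partial_rh\ge c>0$ and $F\partial_rh\le1$ everywhere. Then

$$g^{-1}(dt,dt)=-2\,\partial_rh+F(\partial_rh)^2\le-c .$$

In $t$ and Cartesian spatial coordinates, the metric is smooth. It is bounded together with its inverse and its first two derivatives. Thus the polynomial curvature invariants are bounded. The coordinate speed of light is bounded too, so the slices $t=\text{const}$ are Cauchy surfaces.

### Where an incomplete geodesic must end

Suppose a geodesic of any causal type is incomplete. Let $P$ be the Euclidean norm of its tangent. The geodesic equation gives $|\dot P|\le CP^2$. Inextendibility at finite $\lambda$ then forces $P\to\infty$ and $\int P\,d\lambda=\infty$.

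The direction of the geodesic becomes null, so $|\dot t|\asymp P$ and $t\to\pm\infty$. In a static region with $F\ge c$, conservation of the Killing energy $E$ bounds $P$. This excludes $t\to-\infty$. It also excludes remaining forever in $r\le r_a$ or in $r\ge r_b$.

The angular momentum $J$ is conserved. During each late stay in the shell $r_a\le r\le r_b$, the tangent is therefore close to one and the same radial null direction.

- An ingoing stay ends at $r_a$, and the next stay is outgoing.
- An outgoing stay cannot end at $r_a$, where $F>0$.
- An outgoing stay cannot end at $r_b$ either. Beyond $r_b$ we have $\dot r^2=E^2-F(\varepsilon+J^2/\rho^2)$, where $-\varepsilon$ is the squared norm of the tangent. Since $E$ is large, the geodesic would never return.

So the geodesic eventually remains in the shell and is outgoing. With $\sigma=d\lambda/dv$, we have $\sigma\to0$ and $\int^\infty\sigma\,dv<\infty$. The geodesic equations are

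$$r'=\frac F2-\frac12\left(\varepsilon+\frac{J^2}{\rho^2}\right)\sigma^2,\qquad \frac{\sigma'}{\sigma}=\frac{\partial_rF}{2}-\frac{J^2\,\partial_r\rho}{\rho^3}\,\sigma^2 . \tag{7}$$

The coefficients of $\sigma^2$ are bounded, and $\sigma^2$ is integrable. As in Section 3.1, $r$ converges to a zero $r_j$ of $F_\infty$. So far we have not used the particular form of the tail in (3).

### Excluding each zero

*Simple zero.* Here $\partial_rF>0$. By (7), $\ln\sigma$ is bounded below, contradicting $\sigma\to0$.

*Double zero.* For the appropriate sign, $\pm r'\ge1/(2v)-C\sigma^2$. Then $r$ cannot converge.

*Order at least three.* Put $x=r-r_j$ and $f=F_\infty/2$. Equations (7) become

$$x'=f-\frac{3x}{4v}+O(\sigma^2),\qquad\frac{\sigma'}\sigma=f_x-\frac3{4v}+O(\sigma^2).$$

On each side of $x=0$, sufficiently near it, $f_x$ has a fixed sign, equal to that of $xf$. Also $|f|\le|xf_x|$ and $|f_x|\le Cx^2$.

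On a side where $f_x>0$,

$$\left(\frac{|x|}\sigma\right)'=\frac{|f|-|x|f_x}{\sigma}+O(\sigma)\le C\sigma .$$

Integrating from the last zero of $x$, or from a fixed late time, gives $|x|\le C\sigma$ on that side. Thus $f_x\le C\sigma^2$ at all late times, and $v^{3/4}\sigma$ is bounded.

On a side where $f_x<0$,

$$\left(v^{3/4}|x|\right)'\le Cv^{3/4}\sigma^2\le C\sigma .$$

Hence $x=O(v^{-3/4})$ on both sides, and $f_x=O(v^{-3/2})$ is integrable. Therefore $v^{3/4}\sigma$ has a positive limit, contradicting $\int^\infty\sigma\,dv<\infty$.

This completes the proof of Theorem 2. ∎

## Appendix 4: The critical tail

Near the inner horizon write $x=r-r_-$ and $F_\infty/2=-\alpha x^d(1+O(x))$, with $\alpha>0$. Introduce

$$x_*(v)=-\big[(d-1)\alpha v\big]^{-1/(d-1)},\qquad z=x/x_*,\qquad s=\ln v .$$

### Faster tails

Let $p>d/(d-1)$. While $z$ is bounded, an outgoing radial ray obeys

$$\frac{dz}{ds}=\frac{z-z^d}{d-1}+o(1),\qquad\frac{d\ln\sigma}{ds}=-\frac d{d-1}\,z^{d-1}+o(1).$$

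A ray started at $z=1$ sufficiently late stays in $[1/2,2]$ and has $z\to1$. Then $\sigma=v^{-d/(d-1)+o(1)}$ is integrable, so the ray is incomplete.

### The threshold

We use a rapid oscillation, in the spirit of Kapitza's stabilization of the inverted pendulum. Let $z_0=B\cos\omega s$. Fix $B$ so that the average over a period satisfies

$$\frac d{d-1}\left\langle z_0^{\,d-1}\right\rangle=\frac34 .$$

Replace (3) by

$$F=F_\infty+\frac{2\chi(r)\,x_*(v)}{v}\left[\frac{dz_0}{ds}-\frac{z_0-z_0^d}{d-1}\right].$$

Here $\chi$ is a cutoff supported near $r_-$ and equal to one in a neighbourhood of it. This collapse has a tail $v^{-d/(d-1)}$. It has an event horizon, because $F<0$ at late times on any fixed radius between the two horizons.

By Appendix 3, an incomplete geodesic would obey (7) and converge to $r_-$. There $\partial_rF\le0$, so $\sigma$ is comparable to a non-increasing integrable function. Hence $\sigma=o(1/v)$, and the term $\sigma^2$ is negligible in the equation for $z$.

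The difference $\zeta=z-z_0$ then obeys

$$\frac{d\zeta}{ds}=\frac{\zeta-(\zeta+z_0)^d+z_0^d}{d-1}+o(1)\,(1+|\zeta|^d).$$

Since $d$ is odd, $\zeta$ is eventually bounded by a constant independent of $\omega$.

Let $G(\zeta)$ be the average of the displayed fraction over a period, at fixed $\zeta$. Odd powers of $z_0$ average to zero, and the remaining nonlinear terms have the restoring sign. Thus

$$\zeta\,G(\zeta)\le\left(\frac1{d-1}-\frac34\right)\zeta^2\le-\frac{\zeta^2}4 .$$

Over one period $\tau=2\pi/\omega$, the variation of $\zeta$ is $O(\tau)$. Therefore

$$\zeta^2(s+\tau)\le(1-\tau/2)\,\zeta^2(s)+O(\tau^2)+o(1),$$

and $\limsup\zeta^2=O(1/\omega)$. The implied constant does not depend on the geodesic.

Fix $\omega$ large. The long-time average in $s$ of $\frac d{d-1}z^{d-1}$ is then eventually below $0.8$. Equation (7) gives $\sigma\ge c\,v^{-0.9}$, contradicting integrability. All geodesics are therefore complete, which proves Theorem 3. ∎
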